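# Nonlinear Unknown Input Observability: How Many Lie Derivatives Are Needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** With unknown inputs, observability is tested on a state that is enlarged at every differentiation of the output, so the usual stopping rule is lost. We prove that Lie derivatives of order at most $n-1+m(2n-1)$ decide generic local observability for every analytic system with $n$ states, $m$ unknown inputs and any number of known inputs. Written in terms of two structural indices, the bound is attained for every $m$. In terms of $n$ alone, it is exact for $m=1$ and asymptotically within a factor $4/3$ of optimal for $m\ge2$. For polynomial systems it gives a randomized test with polynomially many arithmetic operations. For driftless systems with one unknown input, we lower the best known bound on the number of steps of Martinelli's algorithm from $3n-1$ to $\min(3n-2,\lceil 5n/2\rceil)$. We also determine, to within two steps, how late that algorithm can pause without having converged.

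## 1. Introduction

Before designing an estimator, one needs to know whether the measurements determine the state. When all inputs are known, the rank condition of Hermann and Krener [2] answers this question. It is a finite test, because at generic points Lie derivatives of order above $n-1$ add nothing.

Disturbances remove this guarantee. The linear unknown input problem goes back to Basile and Marro [3]. For nonlinear systems, one appends the unknown inputs and their time derivatives to the state and applies the rank condition to the enlarged system [1, 4, 5]. Each differentiation brings in new unknowns, so a negative answer at one order may be overturned at a later one. This is a recognized defect of the method [6, 8], and [6] recommends ending the computation by a limit on time or iterations.

For driftless systems with one unknown input, Martinelli [1] replaced the enlarged system by a recursion on the original state. He obtained convergence in $n+2$ steps under a nondegeneracy condition. Sarafrazi, Kotta and Bartosiewicz [7] showed that this condition can fail. They proved the unconditional bound $3n-1$, lowered by one for each further independent known input or output.

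Martinelli later gave a terminating procedure for systems with drift and several unknown inputs [8]. A version for a prescribed known input is described in [9]. These procedures repeatedly transform and extend the system. To our knowledge, the order of differentiation that the rank condition itself requires has not been determined for general systems.

This paper bounds that order from above (Theorem 1) and from below (Theorem 2). It also improves the leading constant of [7] on the class treated in [1] (Theorem 3).

We take the extended state and the brackets $\Phi_j$ from [1], and linear algebra over meromorphic functions from [10]. The idea of limiting a pause by an observability index plus a bracket index comes from [7, 8]. The new ingredients are a count of the pauses (Sections 6.1 and 6.2), the extremal systems, and a rank obstruction in the driftless case (Lemma 3).

Section 2 defines the systems. Section 3 states the results, and Section 4 turns them into a criterion. Section 5 presents the extremal systems. The proofs are in Section 6.

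## 2. System definition

We consider

$$\dot x=f(x,u,w),\qquad y=h(x).\tag{1}$$

The state $x$ and the unknown input $w$ range over connected open sets $M\subset\mathbb R^n$ and $W\subset\mathbb R^m$. The known input $u$ is piecewise constant, with values in any nonempty set $U$. The maps $f(\cdot,u,\cdot)$ and $h$ are analytic, and $w$ is analytic in time. The output may be a vector, and $p\ge1$ is the generic rank of $\partial h/\partial x$.

The class studied in [1, 7] is

$$\dot x=\sum_i f^i(x)u_i+g(x)w,\qquad y=h(x),\qquad L:=\mathcal L_gh_1\not\equiv0.\tag{2}$$

Let $J_k$ be the space with coordinates $(x,w,\dots,w^{(k-1)})$. A *datum* is an initial state together with an analytic germ $w(\cdot)$. It has a jet in each $J_k$. A statement holds at *generic* data if it holds outside the zero set of a nonzero analytic function on some $J_k$.

**Definition 1.** Two data are *indistinguishable* if they give the same output for every finite sequence of values of $u$, applied for all sufficiently short durations. A function $\gamma(x,w)$ is *observable* at a datum $a$ if, for some $k$, its initial value is the same for all data that are indistinguishable from $a$ and whose jet lies in some neighbourhood of the jet of $a$ in $J_k$.

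This notion is local in both the state and the unknown input. The unknown input of a datum does not change with $u$.

## 3. Observable Codistribution

### 3.1 Observable codistribution for the extended state

Let $K$ be the field of quotients of analytic functions on the spaces $J_k$. Spans and dimensions are taken over $K$. Put

$$\mathcal X=\operatorname{span}\{dx_i\},\qquad \mathcal W_k=\operatorname{span}\{dw_j^{(i)}:i<k\},\qquad \mathcal E_k=\mathcal X\oplus\mathcal W_k,\qquad \mathcal W=\bigcup_k\mathcal W_k .$$

For $u\in U$, define the derivation

$$D_u=\sum_i f_i(x,u,w)\frac{\partial}{\partial x_i}+\sum_{i,j}w_j^{(i+1)}\frac{\partial}{\partial w_j^{(i)}} .$$

A *Lie derivative of order $k$* is a function $D_{u_1}\cdots D_{u_k}h_l$. The differentials of those of order at most $k$ span $\bar\Omega_k\subset\mathcal E_k$, which is computed as follows.

**Algorithm 1.**

1. $\bar\Omega_0=\operatorname{span}\{dh_l\}$.
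2. $\bar\Omega_{k+1}=\bar\Omega_k+\sum_u\mathcal L_{D_u}\bar\Omega_k$.

We write $\bar\Omega=\bigcup_k\bar\Omega_k$, and $\bar\Omega_k=0$ for $k<0$.

Fix $u_0\in U$, and set

$$G=D_{u_0},\qquad \Phi_0^u=D_u-G,\qquad \Phi_{j+1}^u=[\Phi_j^u,G],\qquad \Delta_j=\operatorname{span}\{\Phi^u_i:i<j,\ u\in U\}.$$

The fields $\Phi_j^u$ have components only along $x$. Two indices govern convergence:

- $\nu$ is the least $k\ge0$ with $\bar\Omega_{k+1}\subset\bar\Omega_k+\mathcal W$. It is the number of steps needed when $w$ is known.
- $\kappa$ is the least $j\ge1$ with $\Delta_{j+1}=\Delta_j$. Since $[\Delta_\kappa,G]\subset\Delta_\kappa$, every $\Phi_j^u$ lies in $\Delta_\kappa$.

Counting dimensions gives $\nu\le n-p$ and $\kappa\le n$. If $q=\dim\Delta_1\ge1$, then $\kappa\le n-q+1$.

### 3.2 Convergence with any number of unknown inputs

Define

$$\mathcal V_k=\bar\Omega_k\cap\mathcal W_{\nu+1},\qquad \rho_k=\dim\big(\mathcal V_k/(\mathcal V_k\cap\mathcal W_\nu)\big).$$

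The sequence $\rho_k$ is nondecreasing and is at most $m$. Our stopping rule is

$$k\ge\nu+1,\qquad \mathcal V_{k+1}=\mathcal V_k,\qquad \rho_{k+1-\kappa}=\rho_k .\tag{3}$$

**Theorem 1.** *For system (1), let*

$$N=\nu+m(\nu+\kappa)\ \le\ n-1+m(2n-1).$$

*(a) We have $\bar\Omega\cap\mathcal E_{\nu+1}\subset\bar\Omega_N$. The same inclusion holds with $N$ replaced by any $k$ satisfying (3).*

*(b) An analytic function $\gamma(x,w)$ is observable at generic data if $d\gamma\in\bar\Omega_N$. Otherwise it is unobservable at generic data.*

For $m=0$ this is the classical bound $n-1$.

When $\mathcal X\subset\bar\Omega$, call the least $k$ with $\mathcal X\subset\bar\Omega_k$ the *required order*.

**Theorem 2.** *There are polynomial systems, affine in all inputs and with $\mathcal X\subset\bar\Omega$, whose required order is:*

*(a) exactly $3n-2$, for $m=1$ and every $n\ge2$;*

*(b) exactly $\nu+m(\nu+\kappa)$, for every $m\ge1$ and any prescribed indices $\kappa>\nu\ge1$;*

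*(c) at least $n-1+m\big(n+\lfloor (n-1)/2\rfloor\big)$, for every $m\ge2$ and $n\ge3$.*

The worst case therefore grows like $mn$. In particular, no bound linear in $n+m$ exists.

### 3.3 Driftless systems with a single unknown input

For system (2), put $X=g/L$, $\phi_0^i=f^i$ and $\phi^i_{k+1}=[\phi^i_k,g]/L$. The recursion of [1] is the following.

**Algorithm 2.**

1. $\Omega_0=\operatorname{span}\{dh_l\}$.
2. $\Omega_{k+1}=\Omega_k+\sum_i\mathcal L_{f^i}\Omega_k+\mathcal L_X\Omega_k+\sum_i\operatorname{span}\{d(\phi_k^ih_1)\}$.

With $u_0=0$, the separation theorem [1, Theorem 1 and Section 6.2.3] states that
$$\bar\Omega_k=\Omega_k+\operatorname{span}\{dG^jh_1:1\le j\le k\}.$$
The highest-order term of $dG^jh_1$ is $L\,dw^{(j-1)}$, so $\Omega_k=\bar\Omega_k\cap\mathcal X$.

By Theorem 1, Algorithm 2 thus converges in at most $3n-2$ steps. For $q\ge1$ the bound is $3n+1-2p-q$, against $3n+1-p-q$ in [7]. A further argument lowers the leading constant. Call $k$ a *false stop* if $\Omega_k=\Omega_{k+1}\ne\Omega_{k+2}$.

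**Theorem 3.** *For system (2):*

*(a) every false stop satisfies $k\le n+1+\lfloor (n-p)/2\rfloor\le\lceil3n/2\rceil$;*

*(b) Algorithm 2 reaches its limit in at most $n+2+\lfloor3(n-p)/2\rfloor\le\lceil5n/2\rceil$ steps;*

*(c) for every $n\ge4$, some system with one known input and one output has a false stop $k\ge\lceil3n/2\rceil-2$.*

By Theorem 2(a), the bound $\lceil5n/2\rceil$ does not extend to systems with drift.

## 4. The Analytic Criterion

Theorem 1 gives the following procedure.

1. Compute $\nu$ and $\kappa$, or use the bound $n-1+m(2n-1)$ in place of $N$.
2. Run Algorithm 1 up to order $N$. If the indices were computed, stop earlier when (3) holds.
3. Form the Jacobian $\mathcal J$ of the Lie derivatives obtained. Let $\mathcal J_w$ be its block of columns for $w$ and its derivatives.
4. A component $x_i$ or $w_j$ is generically observable exactly when its differential lies in the row space of $\mathcal J$.
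5. The whole state is generically observable exactly when
$$\operatorname{rank}\mathcal J-\operatorname{rank}\mathcal J_w=n.\tag{4}$$

There can be exponentially many Lie derivatives, but they need not be listed.

**Corollary 1.** *Let $U=\mathbb R^{m_u}$. Suppose $f$ and $h$ are polynomials over $\mathbb Q$, given by a division-free straight-line program of length $S$. Generic observability of the state can be decided, with error probability at most $1/3$, by a number of arithmetic operations polynomial in $n,m,m_u,S$ and the number of outputs.*

The proof is in the Appendix.

## 5. Applications

### 5.1 A system with two states

Consider
$$\dot x_1=x_2+w,\qquad \dot x_2=x_1w+u,\qquad y=x_1 .$$
With $u_0=0$ we find $\nu=1$, $\kappa=2$ and $N=4$. Up to order three, the Lie derivatives are, up to additive constants,
$$x_1,\qquad x_2+w,\qquad x_1w+w^{(1)},\qquad (x_2+w)w+x_1w^{(1)}+w^{(2)} .$$
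Each differentiation introduces a new unknown, so $dx_2\notin\bar\Omega_3$. We have $\mathcal V_3=\mathcal V_2$, but (3) does not allow stopping at $k=2$, because $\rho_1\ne\rho_2$. At order four, $\partial_{x_2}G^3h=w$, and the state is found to be observable.

### 5.2 Two extremal families

For integers $\ell>\mu\ge1$, set $b_k=0$ for $k<\ell-\mu$, and

$$b_{\ell-\mu+i}=(-1)^i\binom\mu i\sum_{j=1}^m w_j\,(\xi^{j-1})^{(i)}+\delta_{i\mu}\sum_{j=1}^m\xi^jw_j,\qquad0\le i\le\mu .$$

Here $(\xi^{j-1})^{(i)}$ is expanded by the chain rule as a polynomial in the symbols $\xi=\xi^{(0)},\dots,\xi^{(i)}$.

**Family A.** Take $\ell=\kappa=n$ and substitute $\xi^{(i)}=x_{i+1}$. Take $\mu=n-1$ if $m=1$, and $\mu=\lfloor(n-1)/2\rfloor$ if $m\ge2$. The system is
$$\dot x_k=x_{k+1}+b_k\quad(k<n),\qquad \dot x_n=u+b_n,\qquad y=x_1 .$$
Section 5.1 is the case $m=1$, $n=2$.

**Family B.** Given $\kappa>\nu\ge1$, take $\ell=\nu+1$ and $\mu=\nu$, and substitute $\xi^{(i)}=z_{i+1}$. With $x_{\ell+1}=0$ and known inputs $u,v_1,\dots,v_\ell$, the system is
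$$\dot x_k=x_{k+1}+b_k+v_k\quad(k\le\ell),\qquad \dot z_i=z_{i+1}\quad(i<\kappa),\qquad\dot z_\kappa=u,\qquad y=(x_1,z).$$

**Proposition 1.** *In both families, with $u_0=0$, the two indices are $\ell-1$ and $\kappa$. Moreover $\mathcal X\subset\bar\Omega$, and the required order is at least $\ell-1+m(\kappa+\mu)$.*

Together with Theorem 1, this proves Theorem 2. Family A gives (a) and (c), and Family B gives (b).

## 6. Analytic Derivations

We omit the superscript of $\Phi_j^u$ when a statement holds for all $u$.

### 6.1 Separation

Expanding commutators gives

$$\mathcal L_{\Phi_j}\bar\Omega_k\subset\bar\Omega_{k+j+1},\qquad \mathcal L_{\Phi_0}\mathcal L_G^i=\sum_{j=0}^i\binom ij\mathcal L_G^{i-j}\mathcal L_{\Phi_j}.\tag{5}$$

If a field $\Phi$ has components only along $x$, then

$$\mathcal L_\Phi\sum a_{ij}\,dw_j^{(i)}=\sum(\Phi a_{ij})\,dw_j^{(i)}.\tag{6}$$

So $\mathcal L_\Phi$ preserves each $\mathcal W_k$, and for $r\in\mathcal W$ the form $\mathcal L_\Phi r$ is $K$-linear in $\Phi$. Finally, the definition of $\nu$ and the inclusion $\bar\Omega_{\nu+1}\subset\mathcal E_{\nu+1}$ give

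$$\bar\Omega_{\nu+1}=\bar\Omega_\nu+\mathcal V_{\nu+1}.\tag{7}$$

In the next two lemmas, $k$ satisfies (3), $\mathcal V=\mathcal V_k$ and $\mathcal B=\mathcal V\cap\mathcal W_\nu$.

**Lemma 1.** *We have $\mathcal L_G\mathcal B\subset\mathcal V$, and $\mathcal L_{\Phi_j}\mathcal V\subset\mathcal V$ for all $j$.*

**Proof.** Both $\mathcal L_G\mathcal B$ and $\mathcal L_{\Phi_0}\mathcal V$ lie in $\bar\Omega_{k+1}\cap\mathcal W_{\nu+1}=\mathcal V$.

The last condition in (3) says that $\mathcal V=\mathcal B+\mathcal V_{k+1-\kappa}$. Let $r\in\mathcal V_{k+1-\kappa}$. By (5) and (6), $\mathcal L_{\Phi_j}r\in\mathcal V_{k+1}=\mathcal V$ for $j<\kappa$. Every $\Phi_j$ lies in $\Delta_\kappa$, so linearity in $\Phi$ extends this to all $j$.

We now argue by induction on $j$. Suppose $\mathcal L_{\Phi_j}\mathcal V\subset\mathcal V$. Then $\mathcal L_{\Phi_j}\mathcal B\subset\mathcal B$ by (6). Hence, for $b\in\mathcal B$,
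$$\mathcal L_{\Phi_{j+1}}b=\mathcal L_{\Phi_j}\mathcal L_Gb-\mathcal L_G\mathcal L_{\Phi_j}b\in\mathcal V .$$
With the previous paragraph, this gives $\mathcal L_{\Phi_{j+1}}\mathcal V\subset\mathcal V$. ∎

**Lemma 2.** *Let $r_1,\dots,r_\rho$ be a basis of $\mathcal V$ modulo $\mathcal B$. The forms $\mathcal L_G^ir_a$, $i\ge0$, together with a basis of $\bar\Omega_\nu+\mathcal B$, are a basis of $\bar\Omega$. Moreover,*
$$\bar\Omega\cap\mathcal E_{\nu+1}=\bar\Omega_\nu+\mathcal V\subset\bar\Omega_k .$$

**Proof.** Let $\mathcal R=\mathcal B+\operatorname{span}\{\mathcal L_G^ir_a\}\subset\bar\Omega$. By Lemma 1, $\mathcal R$ is invariant under $\mathcal L_G$. By Lemma 1 and (5), it is also invariant under every $\mathcal L_{\Phi_0}$. By (7), $\bar\Omega_\nu+\mathcal R$ is then invariant under every $\mathcal L_{D_u}$. It contains $\bar\Omega_0$, so it equals $\bar\Omega$.

Write $r_a\equiv\sum_j\sigma_{aj}\,dw_j^{(\nu)}$ modulo $\mathcal W_\nu$. The matrix $\sigma$ has rank $\rho$, and

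$$\mathcal L_G^ir_a\equiv\sum_j\sigma_{aj}\,dw_j^{(\nu+i)}\pmod{\mathcal W_{\nu+i}}.\tag{8}$$

These forms are therefore independent modulo $\mathcal E_\nu$, which contains $\bar\Omega_\nu+\mathcal B$. A combination of them that involves some $i\ge1$ cannot lie in $\mathcal E_{\nu+1}$. ∎

### 6.2 Convergence

**Proof of Theorem 1(a).** Lemma 2 proves the statement about (3).

If $\mathcal V_{\nu+1}=0$, then (7) gives $\bar\Omega=\bar\Omega_\nu\subset\bar\Omega_N$, and (3) holds at $k=\nu+1$. Assume now that $\mathcal V_{\nu+1}\ne0$. An index $k\ge\nu+1$ can violate (3) in two ways.

- **$\mathcal V_{k+1}\ne\mathcal V_k$.** This happens at most $\dim\mathcal W_{\nu+1}-1=m(\nu+1)-1$ times.
- **$\rho_s>\rho_{s-1}$ for some $s$ with $k+2-\kappa\le s\le k$.** There are at most $m$ such jumps $s$, and each accounts for $\kappa-1$ values of $k$.

Hence (3) holds for some
$$k\le(\nu+1)+\big(m(\nu+1)-1\big)+m(\kappa-1)=N,$$
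and Lemma 2 applies. ∎

### 6.3 State indistinguishability

**Proof of Theorem 1(b).** By part (a), $d\gamma\in\bar\Omega_N$ if and only if $d\gamma\in\bar\Omega$.

Apply $u_1,\dots,u_k$ for durations $\tau_1,\dots,\tau_k$. The final output is analytic in $\tau$, with Taylor series

$$\sum_\alpha\frac{\tau^\alpha}{\alpha!}D_{u_1}^{\alpha_1}\cdots D_{u_k}^{\alpha_k}h.\tag{9}$$

So two data are indistinguishable exactly when all Lie derivatives agree on them.

Fix $k$ satisfying (3). Let $\lambda$ be a vector of Lie derivatives of order at most $k$ whose differentials are a basis of $\bar\Omega_k$.

If $d\gamma\in\bar\Omega$, then $d\gamma\in\bar\Omega_k$. Near any point where the $d\lambda$ are independent, $\gamma$ is then a function of $\lambda$. So $\gamma$ is generically observable.

Suppose now that $d\gamma\notin\bar\Omega$. We construct indistinguishable data by prolongation and projection, as in the formal theory of differential equations.

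*Step 1: reduction to the functions $G^i\lambda$.* Outside the zero set of one nonzero analytic function, the following conditions hold:

- the $r_a$ and a basis of $\bar\Omega_\nu+\mathcal B$ are combinations of $d\lambda$ with analytic coefficients;
- that basis is pointwise independent;
- $\sigma$ has rank $\rho$.

By (8), the whole basis of Lemma 2 is analytic and pointwise independent there. By continuity, every analytic form in $\bar\Omega$ lies in its pointwise span. At these points, therefore, the differential of every Lie derivative is a linear combination of the $dG^i\lambda$.

*Step 2: a manifold of candidates.* Choose $j$ so that the differentials of $\Lambda=(\lambda,G\lambda,\dots,G^j\lambda)$ span a space containing $\bar\Omega\cap\mathcal E_k$. Regard $\Lambda$ and $\Lambda'=(\Lambda,G\Lambda)$ as maps on $J_{k+j+1}$, and let $\pi$ be the projection to $J_k$.

Take a datum $a$ at which Step 1 applies, and at which $\Lambda$, $\Lambda'$, $(\Lambda,\pi)$, $(\Lambda',\pi)$ and $(\Lambda,\gamma)$ have their generic ranks. Such data are generic. Let $a(t)$ be the jet of its trajectory under $u_0$. Near $(0,a(0))$, define
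$$Z=\{(t,z):\Lambda(z)=\Lambda(a(t))\},\qquad Z'=\{(t,z):\Lambda'(z)=\Lambda'(a(t))\}\subset Z .$$

By the constant rank theorem these are analytic manifolds on which $dt\ne0$, and their projections to $\mathbb R\times J_k$ have constant rank. Both images have codimension $\dim(\bar\Omega\cap\mathcal E_k)$. They are therefore the same germ of manifold $P$, and $Z'\to P$ is a submersion. Choose an analytic section of this submersion that contains the curve $(t,a(t))$.

*Step 3: trajectories.* At points of $Z'$, the field $\partial_t+G$ is tangent to $Z$, because $G\Lambda$ is part of $\Lambda'$. The components of $G$ along the last coordinates of $J_{k+j+1}$ play no role and may be set to zero. Evaluating this field on the section and projecting gives an analytic vector field tangent to $P$.

Its integral curves are jets of analytic solutions of (1) with $u=u_0$. Those starting at points $\zeta\in P\cap\{t=0\}$ define data $b(\zeta)$. This family contains $a$, and all its jets depend analytically on $\zeta$.

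On $P$ we have $\lambda=\lambda(a(t))$, so every $G^i\lambda$ is constant on the family. By Step 1, every Lie derivative is constant on it near $a$. These data are thus indistinguishable from $a$.

At $a(0)$, the form $d\gamma$ is not in the span of $d\Lambda$. So $\gamma$ has nonzero differential along $P\cap\{t=0\}$, and it is unobservable at $a$. ∎

### 6.4 Optimality

**Proof of Proposition 1.**

*Step 1: the first $\ell$ orders.* For $i\le\mu$ we have $(\xi^{j-1})^{(i)}=G^i(\xi^{j-1})$. This is clear in Family B and when $m=1$. In Family A with $m\ge2$, it holds because $b_1=\dots=b_\mu=0$. The identity
$$a\,G^\mu w=\sum_i(-1)^i\binom\mu iG^{\mu-i}(w\,G^ia)$$
then gives
$$G^\ell x_1=\sum_kG^{\ell-k}b_k=\sum_{j=1}^m\xi^{j-1}\big(w_j^{(\mu)}+\xi w_j\big).$$

For $k<\ell$, the only states in $G^kx_1-x_{k+1}$ are $x_1,\dots,x_k$ in Family A, and $z_1,\dots,z_k$ in Family B. So every $\Phi_0$ maps these $G^kx_1$, and the $z_i$, to constants. Their differentials are therefore a basis of $\bar\Omega_{\ell-1}$. This space is a complement of $\mathcal W$ in $\mathcal X\oplus\mathcal W$, and the first index is $\ell-1$.

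Since $d\xi\in\bar\Omega_0$, we obtain
$$\bar\Omega_\ell=\bar\Omega_{\ell-1}\oplus Kr,\qquad r=\sum_{s=0}^m\xi^s\eta_s,\qquad \eta_s=dw_s+dw_{s+1}^{(\mu)},$$
with the convention $w_0=w_{m+1}=0$.

*Step 2: the second index, and observability.* The function $\Phi_0G^i\xi$ is zero for $i<\kappa-1$ and equals $u$ for $i=\kappa-1$. By (5),

$$\Phi_i\xi=0\quad(i<\kappa-1),\qquad\Phi_{\kappa-1}\xi=u.\tag{10}$$

In Family A, it follows that $\Delta_n\ne\Delta_{n-1}$. In Family B, for $1\le j\le\kappa$, the space $\Delta_j$ is spanned by all the $\partial_{x_k}$ and the last $j$ of the $\partial_{z_i}$. The second index is thus $\kappa$ in both cases.

By (6) and (10), every $\partial_\xi^jr$ lies in $\bar\Omega$, and so does every $\eta_s$. Starting from $\eta_m=dw_m$, we obtain $dw_{m-1},\dots,dw_1$ in turn. Hence $\mathcal W\subset\bar\Omega$, and so $\mathcal X\subset\bar\Omega$.

*Step 3: each derivative in $\xi$ costs $\kappa$ orders.* Let
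$$\mathcal P_t=\operatorname{span}\{\mathcal L_G^i\partial_\xi^jr:i+\kappa j\le t\}.$$
By (5) and (6),
$$\mathcal L_{\Phi_0}\mathcal L_G^i\partial_\xi^jr=\sum_s\binom is\mathcal L_G^{i-s}\big((\Phi_s\xi)\,\partial_\xi^{j+1}r\big).$$
By (10), only $s\ge\kappa-1$ contributes. So $\mathcal L_{D_u}\mathcal P_t\subset\mathcal P_{t+1}$, and induction gives $\bar\Omega_{\ell+t}\subset\bar\Omega_{\ell-1}\oplus\mathcal P_t$. In particular,

$$\bar\Omega_{\ell+t}\cap\mathcal W\subset\mathcal P_t.\tag{11}$$

*Step 4: the final elimination.* Let $\mathcal M=\operatorname{span}\{\mathcal L_G^i\partial_\xi^jr:i\ge0,\ j<m\}$. Expand the polynomial $\sum_sT^s\eta_s$ at $T=\xi$. This shows that the forms $\partial_\xi^jr$ with $j<m$ span the same space as
$$dw_{s+1}^{(\mu)}+dw_s-\binom ms(-\xi)^{m-s}dw_m,\qquad0\le s<m .$$
Hence $\mathcal W=\mathcal M\oplus\mathcal W_\mu$. Order the basis of $\mathcal W_\mu$ as
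$$(\epsilon_1,\dots,\epsilon_{m\mu})=\big(dw_m,\dots,dw_m^{(\mu-1)},\ dw_{m-1},\dots,\ dw_1,\dots,dw_1^{(\mu-1)}\big).$$

For $i<m\mu$, the relations above give $\mathcal L_G\epsilon_i\in\pm\epsilon_{i+1}+K\epsilon_1+\mathcal M$. Since $\partial_\xi^mr=m!\,\epsilon_1$, it follows that

$$\mathcal P_{m\kappa+m\mu-2}\subset\mathcal M\oplus\operatorname{span}\{\epsilon_1,\dots,\epsilon_{m\mu-1}\}.\tag{12}$$

The $\mathcal W$-component of $dG^{\ell-1}x_1$ lies in $\mathcal W_\mu$, and its coefficient on $\epsilon_{m\mu}$ is $1$. If $\mathcal X$ were contained in $\bar\Omega_{\ell+m\kappa+m\mu-2}$, this component would belong to that space too. This contradicts (11) and (12). ∎

### 6.5 The driftless case

In this section all functions, fields and forms are meromorphic on $M$. We omit the index of the known input, so a statement about $\phi_i$ is meant for all known inputs.

Let $\nabla=L^{-1}\mathcal L_g$, acting on functions, fields and forms. On functions $\nabla=X$, and $\nabla\phi_i=-\phi_{i+1}$. Put
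$$\theta_j=\nabla^jdh_1,\qquad H_{j,i}=\theta_j(\phi_i).$$
Then $\theta_1=dL/L$ and $H_{0,i}=\phi_ih_1$. The Leibniz rule gives

$$XH_{j,i}=H_{j+1,i}-H_{j,i+1},\qquad \phi_{i+1}=[\phi_i,X]+H_{1,i}X.\tag{13}$$

The operator $\nabla$ is a derivation of the exterior algebra, and $d\nabla\omega=\nabla d\omega-\theta_1\wedge\nabla\omega$. Induction and Pascal's rule give

$$d\theta_j=-\sum_{a=1}^j\binom ja\,\theta_a\wedge\theta_{j+1-a}.\tag{14}$$

These are the classical structure equations for jets of diffeomorphisms of the line, familiar from the Godbillon–Vey construction [11]. We use them to limit the length of a pause.

**Lemma 3.** *Suppose $\Omega_k=\Omega_{k+1}$. Let $e\le n-p$ be the largest integer such that $\theta_1,\dots,\theta_e$ are independent modulo $\Omega_k$, and suppose $k\ge e$. There is a space $\mathcal C$ of one-forms such that:*

1. *$\mathcal C$ annihilates $\phi_i$ for $i<k-e$;*
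2. *if $\mathcal C$ also annihilates all the fields $\phi_{k-e}$, then $\Omega_{k+2}=\Omega_k$;*
3. *$\dim\mathcal C\ge\lfloor(e-1)/2\rfloor$.*

**Proof.** Let $\mathcal F$ be the field of functions whose differentials lie in $\Omega_k$. Equivalently, these are the functions killed by all $Y\in\Omega_k^\perp$.

Since $\Omega_{k+1}=\Omega_k$, the field $\mathcal F$ is stable under $X$ and $\phi_0$, and it contains $H_{0,i}$ for $i\le k$. The first identity in (13) gives
$$H_{j,i}\in\mathcal F\quad(i+j\le k),\qquad H_{e+1,k-e}-H_{0,k+1}\in\mathcal F .$$
The second identity then shows, by induction, that $\phi_i\mathcal F\subset\mathcal F$ for $i\le k$.

The space $\Omega_k$ has a basis of exact forms $dz_s$. By the choice of $e$, we can write

$$\theta_{e+1}=\sum_{j=1}^ec_j\theta_j+\sum_sc'_s\,dz_s.\tag{15}$$

Define
$$\beta_Y=\sum_j(Yc_j)\,\theta_j+\sum_s(Yc'_s)\,dz_s,\qquad\mathcal C=\{\beta_Y:Y\in\Omega_k^\perp\}.$$

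Evaluate (15) on $\phi_i$, where $i\le k-e$, and apply $Y$. The functions $H_{j,i}$ with $j\le e$ and the functions $\phi_iz_s$ lie in $\mathcal F$. Therefore
$$YH_{e+1,i}=\beta_Y(\phi_i).$$
For $i<k-e$ the left side is zero, which proves the first claim. For $i=k-e$ it equals $YH_{0,k+1}$. If this vanishes for every $Y$ and every known input, then $dH_{0,k+1}\in\Omega_k$, so $\Omega_{k+2}=\Omega_k$. This proves the second claim.

For the third claim we may assume $e\ge3$. Choose $Y_1,\dots,Y_e\in\Omega_k^\perp$ dual to $\theta_1,\dots,\theta_e$. Put $Q_{ab}=\beta_{Y_a}(Y_b)$ for $2\le a,b\le e$. The exterior derivative of (15) gives
$$Q_{ab}-Q_{ba}=\Big(d\theta_{e+1}-\sum_jc_j\,d\theta_j\Big)(Y_a,Y_b).$$

We evaluate the right side by (14). The form $\theta_{e+1}$ occurs there only in a product with $\theta_1$, which vanishes on $Y_a$ and $Y_b$. The right side is thus zero for $a+b>e+2$. For $a+b=e+2$ it equals $\binom{e+1}b-\binom{e+1}a$, which is nonzero unless $a=b$.

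So $Q-Q^T$ is anti-triangular of size $e-1$. It is nonsingular once its middle row and column, if any, are deleted. Hence
$$2\dim\mathcal C\ge2\operatorname{rank}Q\ge\operatorname{rank}(Q-Q^T)\ge2\lfloor(e-1)/2\rfloor .\qquad∎$$

**Proof of Theorem 3.**

(a) Let $k$ be a false stop, and define $e$ as in Lemma 3. If $k<e$ there is nothing to prove, so assume $k\ge e$.

The spaces $\Gamma_j=\operatorname{span}\{\phi_i:i<j\}$ increase strictly until they become constant. By the first two claims of Lemma 3, $\Gamma_{k-e+1}\ne\Gamma_{k-e}$. Therefore
$$k-e\le\dim\Gamma_{k-e}\le n-\dim\mathcal C\le n-\lfloor(e-1)/2\rfloor .$$
This says $k\le n+1+\lfloor e/2\rfloor$, and $e\le n-p$.

(b) By (a), from step $n+2+\lfloor(n-p)/2\rfloor$ onwards, $\Omega_k$ increases strictly until it reaches its limit. At most $n-p$ increases are possible.

(c) Take coordinates $x_0,x_1,\dots$ with $x_1>0$. Form the $\theta_j$ for $g=\sum_jx_{j+1}\partial_{x_j}$ and $h=x_0$. Each $\theta_j$ involves only $x_0,\dots,x_j$, and its coefficient on $dx_j$ is $x_1^{-j}$. So $\theta_0,\dots,\theta_n$ is a coframe in the variables $x_0,\dots,x_n$.

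Put $s=\lfloor n/2\rfloor$. If $a\ne b$ and $a+b=n+1$, then $\min(a,b)\le s$. By (14), the Pfaffian system $\{\theta_0,\dots,\theta_s,\theta_n\}$ is therefore integrable.

By the Frobenius theorem, it has a local analytic first integral whose differential has a nonzero coefficient on $\theta_n$. A level set of this integral is a graph $x_n=\psi(x_0,\dots,x_{n-1})$, on which $\theta_n\in\operatorname{span}\{\theta_0,\dots,\theta_s\}$. Consider the system
$$\dot x_j=x_{j+1}w\quad(0\le j\le n-2),\qquad\dot x_{n-1}=\psi\,w+x_1^{n-1}u,\qquad y=x_0 .$$

Its forms $\theta_0,\dots,\theta_n$ are the restrictions of the preceding ones to the graph. Applying $\nabla$ repeatedly gives $\theta_{n+i}\in\operatorname{span}\{\theta_0,\dots,\theta_{s+i}\}$. Hence $H_{j,0}=\delta_{j,n-1}$ for $j\le2n-2-s$. By (13),
$$H_{j,i}=\delta_{i+j,\,n-1}\qquad(i+j\le2n-2-s).$$
It follows that $\Omega_{2n-1-s}=\Omega_0$, and that $\phi_0,\dots,\phi_{n-1}$ are independent.

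Suppose the sequence $\Omega_k$ were constant. Lemma 3 would then apply with $e=n-1\ge3$ and $k=2n$. It would give a nonzero form annihilating $\phi_0,\dots,\phi_{n-1}$, which is impossible. So there is a false stop $k\ge2n-2-s=\lceil3n/2\rceil-2$. ∎

**Remark 1.** The chained system $\dot x_j=x_{j+1}w$ ($0\le j\le n-2$), $\dot x_{n-1}=u$, $y=x_0$ needs $2n-2$ steps. By induction, the coefficient of $dx_i$ in $\theta_j$ depends only on $x_1,\dots,x_{j-i+1}$. By (13), $H_{0,j}$ is zero for $j<n-1$, equals $x_1^{1-n}$ for $j=n-1$, and depends only on $x_1,\dots,x_{j-n+2}$ afterwards. Hence $\Omega_k=\operatorname{span}\{dx_0,\dots,dx_{k-n+1}\}$ for $n-1\le k\le2n-2$.

## 7. Conclusion

The rank condition on the extended state is a finite, necessary and sufficient test of generic local observability, whatever the number of unknown inputs. The order $\nu+m(\nu+\kappa)$ suffices, and it is attained for every $m$. With one unknown input, the worst case is exactly $3n-2$.

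Two constants remain undetermined. For $m\ge2$, the worst case in terms of $n$ lies between $n-1+m(n+\lfloor(n-1)/2\rfloor)$ and $n-1+m(2n-1)$. For the driftless class (2), the latest false stop is known to within two steps, but the worst total number of steps lies between $2n-2$ and $\lceil5n/2\rceil$. Our results make no claim at singular data.

## Appendix. Proof of Corollary 1

We evaluate power series at random points, following Sedoglavic [12]. Shi and Chatzis [13] applied power series to unmeasured inputs. Theorem 1 supplies a truncation order that makes a negative answer conclusive.

Let $N=n-1+m(2n-1)$ and $E=\dim J_N=n+mN$. Let $\delta\ge1$ bound the degrees of $f$ and $h$.

For $c=(u_1,\dots,u_N,\tau_1,\dots,\tau_N,v)$, let $T_c$ be the series (9) for the scalar output $v\cdot h$, truncated at $|\alpha|\le N$. Its coefficient of $\tau_1\cdots\tau_k$ is $D_{u_1}\cdots D_{u_k}(v\cdot h)$. As $c$ varies, the forms $dT_c$ therefore span $\bar\Omega_N$.

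Take $E$ independent copies of $c$, and form the Jacobian of $T_{c_1},\dots,T_{c_E}$ on $J_N$. This matrix and its $w$-block have the two generic ranks in (4). Their minors have degree at most $E(N+1)\delta$ in all the variables.

A nonzero polynomial of degree $D$ vanishes at a uniformly random point of $\{1,\dots,B\}^s$ with probability at most $D/B$ [14]. With $B=6E(N+1)\delta$, both ranks are thus correct with probability at least $2/3$.

To evaluate $T_c$, replace $\tau_i$ by $\varepsilon\tau_i$ and rescale each of the $N$ time intervals to $[0,1]$. Modulo $\varepsilon^{N+1}$, the solution on each interval is a polynomial of degree at most $N$ in each of $\varepsilon$ and the rescaled time. It is obtained by $N$ Picard iterations. Evaluate $v\cdot h$ at the final point, truncate, and set $\varepsilon=1$.

This takes polynomially many arithmetic operations. So do forward differentiation in the $E$ variables and the two Gaussian eliminations. ∎
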